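# Tight Exponential Bounds for Checking History-Determinism of Parity Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that history-determinism of a parity automaton $\mathcal A$ with $d$ priorities can be checked in time $\varphi^d\cdot|\mathcal A|^{O(\log d)}$, where $\varphi\approx1.618$ is the golden ratio, and in time $(\varphi+\varepsilon)^d\cdot|\mathcal A|^{O(1)}$ for every fixed $\varepsilon>0$. We also show that no base smaller than $\varphi$ is possible unless the Strong Exponential Time Hypothesis fails. The problem was known to be NP-complete and fixed-parameter tractable in $d$, and our bounds determine its exponential dependence on $d$. The same methods show that, under the same hypothesis, the optimal base for checking simulation between parity automata is 2.

## 1 Introduction

A nondeterministic automaton is history-deterministic (HD) if its choices can be made while the input is being read, without losing any accepted word. Henzinger and Piterman introduced these automata because they can replace deterministic automata in games, and hence in reactive synthesis [HP06]. They can be exponentially smaller than deterministic automata [KS15]. To use them, however, one has to recognise them.

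For parity automata, the complexity class of this problem took twenty years to find. Henzinger and Piterman gave an EXPTIME algorithm, and polynomial algorithms followed for co-Büchi [KS15] and Büchi automata [BK18]. Prakash proved that the general problem is NP-hard, as is checking simulation [Pra24]. Lehtinen and Prakash then showed that the 2-token game characterises history-determinism, which gives an algorithm running in time $2^{O(d)}|\mathcal A|^{O(1)}$ for $d$ priorities [LP25]. Most recently, Lehtinen, Prakash and Skrzypczak placed the problem in NP [LPS26].

These results identify the number of priorities as the source of hardness, but they leave its cost open. The reduction in [Pra24] spends two priorities on each Boolean variable. Under the Strong Exponential Time Hypothesis (SETH) [IP01], it therefore excludes time $c^d|\mathcal A|^{O(1)}$ only for $c<\sqrt2$. In the other direction, expanding the winning condition of a token game into a parity condition cannot give a base below 2, since the Zielonka tree has $2^{d-o(d)}$ leaves already for one token.

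**Our contributions.** We improve both bounds, and they meet at $\varphi=(1+\sqrt5)/2$.

**Theorem 1.** *Consider parity automata $\mathcal A$ with priorities in $[1,d]$, where $d\ge2$.*

1. *For every $\varepsilon\in(0,\frac12]$, history-determinism can be checked deterministically in time $(\varphi+\varepsilon)^d\,|\mathcal A|^{O(\log(1/\varepsilon))}$, where the hidden constant is absolute. Taking $\varepsilon=1/d$ gives time $\varphi^d\,|\mathcal A|^{O(\log d)}$.*
2. *Suppose it can be checked in time $c^d\,2^{(\log|\mathcal A|)^{O(1)}}$ for some $c<\varphi$. Then, for some $\delta>0$, satisfiability of CNF formulas with $N$ variables and polynomially many clauses can be decided in time $O((2-\delta)^N)$. In particular, SETH fails.*

By the 2-token theorem [LP25], both bounds also apply to finding the winner of the 2-token game. Simulation lies in the same complexity class as history-determinism, but it has a larger base.

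**Theorem 2.** *Both parts of Theorem 1 hold with $2$ in place of $\varphi$ for checking simulation between two parity automata with priorities in $[1,d]$, where $|\mathcal A|$ stands for their total size.*

The algorithm rests on a structural result (Theorem 10). The language of an HD automaton with $n$ states has a layered description with at most $n$ states per layer, and this description can be computed by solving polynomially many ordinary parity games.

**Overview of the paper: two Fibonacci counts.** Section 3 proves the lower bounds. It uses the pair of automata from [Pra24], and replaces the encoding of variables due to Chatterjee, Henzinger and Piterman [CHP07] by a denser one, based on binary strings without consecutive ones. Section 4 shows that a Fibonacci number of labels per vertex suffices to solve a stochastic version of the "good" games of [Pra24]. Section 5 bounds and computes the layers. Section 6 uses them to reduce history-determinism to one game of the kind solved in Section 4.

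Layered automata and their probabilistic semantics are due to Casares, Löding and Walukiewicz [CLW26], who compute minimal ones from deterministic or layered automata. Our input is a nondeterministic automaton, and we prove the properties of layers that we need. Other borrowed ideas are credited where they are used.

## 2 Preliminaries

We write $[i,j]=\{i,\dots,j\}$. Logarithms are binary, and $f_1=f_2=1,\ f_3=2,\dots$ are the Fibonacci numbers, so that $\varphi^{k-2}\le f_k\le\varphi^{k-1}$.

### 2.1 Parity automata

An infinite path *satisfies* a priority function if the **least** priority occurring infinitely often on it is even. Reversing the order of priorities gives the convention of [Pra24].

A *parity automaton* $\mathcal A=(Q,\Sigma,q_0,\Delta,\Omega)$ has transitions $\Delta\subseteq Q\times\Sigma\times Q$ and priorities $\Omega:\Delta\to[1,d]$. Any automaton with $d-1$ distinct priorities can be put in this form. Its size is $|\mathcal A|=|Q|+|\Sigma|+|\Delta|+d$. A run is *accepting* if it satisfies $\Omega$, and $L(\mathcal A)$ is the set of words that have an accepting run. We make automata complete by sending missing transitions to a rejecting sink.

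### 2.2 History-determinism and simulation

In each round of the *letter game* of $\mathcal A$, Adam picks a letter and Eve extends a run of $\mathcal A$ by a transition on that letter. Eve wins if her run is accepting or the word is not in $L(\mathcal A)$. The automaton is *history-deterministic* if Eve has a winning strategy. Like every $\omega$-regular game on a finite graph, this game is determined, and its winner has a finite-memory winning strategy [BL69].

In each round of the *simulation game*, Adam extends a run of an automaton $\mathcal B$, and Eve extends a run of $\mathcal A$ on the same letter. Eve wins if her run is accepting or Adam's run is not. If she has a winning strategy, then $\mathcal A$ *simulates* $\mathcal B$.

If $\mathcal B$ is deterministic and $L(\mathcal B)=L(\mathcal A)$, these two games coincide. So in that case $\mathcal A$ is HD exactly when it simulates $\mathcal B$ [HP06].

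### 2.3 Stochastic 2-D parity games

A *stochastic game* is played on a finite graph without dead ends, all of whose vertices are reachable from the initial one. Each vertex belongs to Eve, belongs to Adam, or is *random*. At a random vertex an outgoing edge is chosen uniformly. Eve wins *almost surely* if some strategy of hers wins with probability 1 against every strategy of Adam. Without random vertices this is ordinary winning.

An *end component* is a nonempty, strongly connected set of edges that contains all edges leaving its random vertices. We use two standard facts [dA97].

- **(E1)** The union of two end components that share a vertex is an end component. The maximal end components inside a given set of edges can be computed in polynomial time.
- **(E2)** Under any strategies, the edges taken infinitely often almost surely form an end component. Conversely, for each end component, the players can cooperate so that with positive probability it is the set of edges taken infinitely often.

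A *2-D parity game* has two priority functions $\alpha,\beta$ on edges, and Eve wins the plays that satisfy $\alpha$ or $\beta$. This is a Rabin condition. Hence, if Eve wins almost surely, she can do so with a positional strategy [CAH05]. The simulation game is a 2-D parity game, with $\alpha=\Omega_{\mathcal B}+1$ and $\beta=\Omega_{\mathcal A}$.

An end component *satisfies* $\alpha$ if its least $\alpha$-priority is even, and likewise for $\beta$. We call a game *exclusive* if no end component satisfies both $\alpha$ and $\beta$. Without random vertices, and after dualising $\alpha$, these are the good games of [Pra24].

### 2.4 Parity games with small strategies

A stochastic *parity* game has a single priority function, which Eve must satisfy. We will have to solve exponentially large games of this kind in almost linear time.

**Lemma 3.** *There is an algorithm that takes a stochastic parity game with $M$ edges and priorities in $[1,h]$, together with a number $k$, and behaves as follows.*

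- *It accepts only if Eve wins almost surely.*
- *It accepts if she has a positional almost-surely winning strategy under which at most $k$ edges are reachable.*
- *For every $\delta\in(0,\frac12]$, it runs in time $M(\log M)^{O(1)}(1+\delta)^{O(h)}(kh)^{O(\log(1/\delta))}$.*

*Proof.* We combine two known results. First, after moving priorities to vertices by subdividing edges, each random vertex can be replaced by a local gadget with $O(h)$ vertices whose exits are the successors of that vertex. This turns a game $G$ into a two-player parity game $\widehat G$ with $O(hM)$ edges and $h'=O(h)$ priorities. Eve wins $\widehat G$ exactly when she wins $G$ almost surely [CJH03].

Second, for every $k'$ there is a deterministic safety automaton over these priorities with the following properties [JL17, CDF+19]. It has at most $(k'h')^{O(1)}\binom{\ell+h'}{\ell}$ states, where $\ell=\lceil\log k'\rceil$, and its transitions are efficiently computable. It accepts only sequences that satisfy the parity condition. It accepts every path of every graph with at most $k'$ vertices in which all cycles have even least priority.

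The algorithm solves the safety game on the product of $\widehat G$ with this automaton, for a suitable $k'=O(kh)$. If Eve wins it, she wins $\widehat G$. Conversely, let $H$ be the part of $G$ reachable under a strategy as in the statement. Then Eve wins $\widehat H$, which is a part of $\widehat G$ that has at most $k'$ vertices and that Adam cannot leave. A positional winning strategy in $\widehat H$ wins the safety game.

Safety games are solved in linear time, and $\binom{\ell+h'}{\ell}\le(1+\delta)^{\ell+h'}\delta^{-\ell}$ by the binomial theorem. ∎

With $k=M$, the lemma solves ordinary parity games.

## 3 The Base $\varphi$ is Necessary

In this section we prove the lower bounds in Theorems 1 and 2. They follow from one reduction.

**Theorem 4.** *From a CNF formula $\psi$ with $N$ variables, one can construct in polynomial time:*

1. *an automaton with priorities in $[1,d]$, where $d\le(1+o(1))N/\log\varphi$, that is HD if and only if $\psi$ is satisfiable;*
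2. *two automata with priorities in $[1,d]$, where $d\le(1+o(1))N$, such that the first simulates the second if and only if $\psi$ is satisfiable.*

Indeed, for $1<c<\varphi$ the first item gives $c^d\le2^{(\log c/\log\varphi+o(1))N}$. For formulas of polynomial size, the factor $2^{(\log|\mathcal A|)^{O(1)}}$ is $2^{o(N)}$. This proves Theorem 1(2), and the second item gives the lower bound for simulation in the same way.

**Overview of the reduction.** Adam names a clause, and Eve answers with a valuation of a small group of variables that satisfies it. Each valuation is encoded by a set of pairs of priorities. If Eve ever uses two different valuations of one group, Adam can pick a pair from each and win by alternating between them. Grouping variables to obtain a non-integer base is a standard device [LMS18]. Our task is to fit as many valuations as possible into a given range of priorities.

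**Marks and patterns.** A *cell* is a pair $(x,y)$ of positive integers. Each cell has two *marks*, which carry priorities $(\chi_1,\chi_2)$:
$$e(x,y):\ (2x,\,2y),\qquad o(x,y):\ (2x+1,\,2y-1).$$
The marks $e(x,y)$ and $o(x',y')$ *conflict* if $x\le x'$ and $y'\le y$. For a finite nonempty set $S$ of marks, let $\chi_i(S)$ be the least value of $\chi_i$ on $S$.

**Lemma 5.**

1. *If $\chi_1(S)$ is even and $\chi_2(S)$ is odd, then $S$ contains a conflicting pair. Conversely, a conflicting pair has these parities.*
2. *If the cells of $S$ form a chain in the componentwise order and $\chi_2(S)$ is even, then $\chi_1(S)$ is even.*

*Proof.* In (1), the two minima are attained at marks $e(x,y)$ and $o(x',y')$ with $2x<2x'+1$ and $2y'-1<2y$. These inequalities say exactly that the marks conflict.

If (2) failed, the minima would be attained at marks $o(x',y')$ and $e(x,y)$ with $2x'+1<2x$ and $2y<2y'-1$. Then $x'<x$ and $y<y'$, so the two cells are incomparable. ∎

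A *shape* is a set of cells in $[1,b]^2$. A *pattern* on a shape chooses one mark for each cell, without conflicts. Two different patterns on a shape contain a conflicting pair between them, namely the two marks of some cell. We use two shapes.

- The *square* is $[1,b]^2$. A choice of marks is a pattern exactly when the cells marked $e$ are closed under increasing $x$ and decreasing $y$. So there are $\binom{2b}{b}\ge4^b/(2b+1)$ patterns.
- The *zigzag* is the chain of cells $c_i=(\lceil i/2\rceil,\lfloor i/2\rfloor+1)$ for $i\in[1,2b-1]$. The conflicts between different cells are those between $e(c_i)$ and $o(c_{i\pm1})$ for even $i$. Write 1 for the mark $e$ at even indices and for the mark $o$ at odd indices, and write 0 otherwise. The patterns become the binary strings without consecutive ones, so there are $f_{2b+1}\ge\varphi^{2b-1}$ of them.

**The reduction.** Assume that $N$ is large and that $\psi$ has at least one clause and no empty clause. Put $b=\lceil\log N\rceil$, fix one of the two shapes, and let $r\ge2$ be the integer part of the logarithm of its number of patterns.

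Split the variables into $\kappa=\lceil N/r\rceil$ groups of size $r$, adding unused variables if necessary. Group $k\in[0,\kappa-1]$ receives a copy of the shape translated by $(kb,kb)$. Marks of different groups never conflict, and the union of the translated zigzags is a chain.

A *term* is a valuation of one group. We assign distinct patterns to the terms of each group, and identify a term with its pattern. A term *satisfies* a clause if it makes one of its literals true. There are polynomially many terms, and every clause is satisfied by at least two.

All priorities lie in $[1,d]$ for $d=2\kappa b+1$. For the zigzag we have $r\ge(2b-1)\log\varphi-1$, and for the square we have $r\ge2b-O(\log b)$. This gives the two bounds on $d$.

The alphabet consists of the clauses $C$, the terms $\tau$ and the marks $\mu$. In the transitions below, $\tau$ and $\tau'$ satisfy $C$, and $\mu\in\tau$. Unspecified priorities are $d$. The deterministic automaton $\mathcal D$ starts in $s_D$ and has the transitions
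$$s_D\xrightarrow{C}C_D\xrightarrow{\tau}\tau_D\xrightarrow{\mu:\chi_1(\mu)}s_D.$$
The automaton $\mathcal H$ starts in $s_H$, contains $\mathcal D$, and has the further transitions
$$s_H\xrightarrow{C}(C,\tau)\xrightarrow{\tau}\tau_H\xrightarrow{\mu:\chi_2(\mu)}s_H,\qquad(C,\tau)\xrightarrow{\tau'}\tau'_D\quad\text{for }\tau'\ne\tau.$$

**Correctness of the reduction.** We first show, for either shape, that $\mathcal H$ simulates $\mathcal D$ if and only if $\psi$ is satisfiable.

Given a satisfying assignment, Eve answers each clause $C$ by moving to $(C,\tau)$, where $\tau$ is a term of the assignment that satisfies $C$. If Adam's run reaches the sink, she wins. If he ever plays a term other than the one she chose, the two runs coincide from then on, and she wins. Otherwise all marks played come from a single assignment, so no two of them conflict. By Lemma 5(1), her run is accepting whenever his is.

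Conversely, suppose Eve has a winning strategy, which we may take to be positional. Let $\tau_C$ be her answer to $C$ at $s_H$. If $\tau_C$ and $\tau_{C'}$ were different terms of the same group, there would be conflicting marks $\mu\in\tau_C$ and $\mu'\in\tau_{C'}$. By Lemma 5(1), Adam would then win with $(C\tau_C\,\mu\,C'\tau_{C'}\,\mu')^\omega$. So the terms $\tau_C$ are consistent, and they extend to a satisfying assignment.

Taking the square proves Theorem 4(2). For the zigzag, we claim that $L(\mathcal H)=L(\mathcal D)$. Every word of $L(\mathcal D)$ is accepted by a run of $\mathcal H$ that guesses the first term wrongly. An accepting run of $\mathcal H$ that enters $\mathcal D$ shows that its word is in $L(\mathcal D)$. For one that never enters $\mathcal D$, this follows from Lemma 5(2). Thus $\mathcal H$ is HD exactly when it simulates $\mathcal D$, which proves Theorem 4(1). ∎

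## 4 Solving Exclusive 2-D Parity Games

**Theorem 6.** *Let $G$ be a stochastic 2-D parity game with priorities in $[1,2m]$, and let $\delta\in(0,\frac12]$. Whether Eve wins $G$ almost surely can be decided in time*
$$c^{2m}(1+\delta)^{O(m)}(m|G|)^{O(\log(1/\delta))},$$
*where $c=\varphi$ if $G$ is exclusive, and $c=2$ in general.*

We let Eve interleave the two parity conditions into one. Interleavings appear in [CHP07], and related combinations with universal trees appear in [MST24, HJP26]. The point here is that an exclusive game needs few interleavings at each vertex.

### 4.1 Labels

A *label* is a word over the letters $\alpha,\beta$ with at most $m$ occurrences of each. The position holding the $i$-th $\alpha$ is named $\alpha_i$, and it *catches* an edge $e$ if $\alpha(e)\le2i$. The name $\beta_j$ and the edges it catches are defined symmetrically. There are fewer than $2^{2m+1}$ labels.

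For each vertex $v$ we define an order $\prec_v$ on names. Names of the same letter are ordered by index. We put $\beta_j\prec_v\alpha_i$ if there is an end component through $v$ such that

- its least $\alpha$-priority is even and at most $2i$, and
- all its $\beta$-priorities exceed $2j$.

Otherwise we put $\alpha_i\prec_v\beta_j$. The condition is preserved by decreasing $j$ and by increasing $i$, so $\prec_v$ is a linear order. It is computable in polynomial time by (E1).

A label is *$v$-admissible* if the names of the last positions of its maximal blocks of equal letters increase in $\prec_v$.

**Lemma 7.** *There are at most $f_{2m+3}$ labels that are $v$-admissible.*

*Proof.* Such a label is determined by the names that end its blocks. These form a subsequence of the order $\prec_v$ in which $\alpha$ and $\beta$ alternate.

Scan the $2m$ names in order. Let $X$ be one more than the number of alternating subsequences found so far that end in $\alpha$, and define $Y$ likewise for $\beta$. Initially $X=Y=1$, and each name replaces one of $X,Y$ by $X+Y$. By induction, after $k$ names the smaller is at most $f_{k+1}$ and the larger is at most $f_{k+2}$. The total number of subsequences is $X+Y-1\le f_{2m+3}$. ∎

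**Lemma 8.** *Let $\sigma$ be a positional almost-surely winning strategy, and let $G_\sigma$ be the part of $G$ reachable under it. The vertices $v$ of $G_\sigma$ can be given labels $\lambda(v)$ such that every end component $E$ of $G_\sigma$ has a nonempty label $s$ with the following properties.*

1. *The label $s$ is a prefix of $\lambda(v)$ for every vertex $v$ of $E$.*
2. *The last position of $s$ catches some edge of $E$, and no earlier position catches any.*
3. *If the last position is $\alpha_i$, then every edge of $E$ that it catches has $\alpha$-priority exactly $2i$, and symmetrically for $\beta_j$.*

*If $G$ is exclusive, then each $\lambda(v)$ is $v$-admissible.*

*Proof.* By (E2), every end component of $G_\sigma$ satisfies $\alpha$ or $\beta$. We build a forest of end components $C$, each with a label $s(C)$. The roots are the maximal end components of $G_\sigma$, and we treat them as having a parent with the empty label. We maintain that no position in the label of the parent of $C$ catches an edge of $C$.

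Suppose $C$ satisfies $\alpha$, with least $\alpha$-priority $2i$. The parent's label then has fewer than $i$ letters $\alpha$. We obtain $s(C)$ by appending $\alpha$'s to it until there are $i$. Only the last position of $s(C)$ catches edges of $C$, and it catches exactly those of $\alpha$-priority $2i$. If $C$ does not satisfy $\alpha$, we do the same with $\beta$. The children of $C$ are the maximal end components among its uncaught edges.

By (E1), the nodes of the forest that contain a vertex $v$ form a chain. Let $\lambda(v)$ be the label of the smallest one, or the empty label if there is none.

Given $E$, let $C$ be the smallest node that contains $E$. Some edge of $E$ is caught by $s(C)$, since otherwise $E$ would lie in a child of $C$. So $s=s(C)$ has the three properties.

Now let $G$ be exclusive. Two consecutive blocks of $\lambda(v)$ end at the last positions of $s(C)$ and $s(C')$, for some nodes $C\supsetneq C'$ through $v$. No edge of $C'$ is caught by $s(C)$. There are two cases.

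- The positions are $\beta_j$ and then $\alpha_i$. Then $C'$ itself witnesses $\beta_j\prec_v\alpha_i$.
- The positions are $\alpha_i$ and then $\beta_j$. Then $C'$ has least $\beta$-priority $2j$, and all its $\alpha$-priorities exceed $2i$. If some $C''$ witnessed $\beta_j\prec_v\alpha_i$, the end component $C'\cup C''$ would satisfy both $\alpha$ and $\beta$. Hence $\alpha_i\prec_v\beta_j$. ∎

### 4.2 The labelled game

*Proof of Theorem 6.* Let $P(v)$ be the set of prefixes of $v$-admissible labels if $G$ is exclusive, and the set of all labels otherwise. It has $O(m\,c^{2m})$ elements, and it can be enumerated in polynomial time per element.

We build a stochastic parity game $G'$ in which a label $s\in P(v)$ accompanies the current vertex $v$. Initially Eve builds a label from the empty one, as in step 3 below. Each round then has three steps.

1. An edge $e=(v,v')$ is chosen as in $G$.
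2. Eve keeps a prefix $s'\in P(v')$ of the current label, and a priority is emitted. If no position of $s'$ catches $e$, this priority is $2|s'|+1$. Otherwise let $p$ be the first position that does, and suppose it is named $\alpha_i$. The priority is $2p$ if $\alpha(e)=2i$, and $2p-1$ if not. The case of $\beta_j$ is symmetric.
3. Eve extends the label one letter at a time within $P(v')$, and stops when she wishes.

All other moves have priority $4m+1$. The game $G'$ has $c^{2m}(m|G|)^{O(1)}$ edges.

Suppose the least priority occurring infinitely often in a play of $G'$ is $2p$. Eventually every kept prefix has length at least $p$, so the first $p$ letters stop changing. Say that position $p$ is named $\alpha_i$. An edge with $\alpha(e)<2i$ would emit a priority below $2p$, and an edge that emits $2p$ has $\alpha(e)=2i$. So the underlying play satisfies $\alpha$. Hence, if Eve wins $G'$ almost surely, she wins $G$ almost surely.

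Conversely, suppose she wins $G$ almost surely, and take $\sigma$ and $\lambda$ from Lemma 8. In $G'$, let her follow $\sigma$. On an edge $(v,v')$, she keeps the longest common prefix of $\lambda(v)$ and $\lambda(v')$, and then extends it to $\lambda(v')$. This strategy is positional, and only $k=(m|G|)^{O(1)}$ edges are reachable under it.

Each end component under this strategy projects to an end component $E$ of $G_\sigma$. By Lemma 8, its least priority is $2|s|$, where $s$ is the label given for $E$. By (E2), the strategy wins almost surely.

Lemma 3, applied to $G'$ with this $k$, therefore decides the winner within the stated time. ∎

Taking $\delta$ to be a small constant multiple of $\varepsilon$ gives the following bound, which completes the proof of Theorem 2.

**Corollary 9.** *Simulation between automata $\mathcal A$ and $\mathcal B$ with priorities in $[1,d]$ can be checked in time $(2+\varepsilon)^d(|\mathcal A|+|\mathcal B|)^{O(\log(1/\varepsilon))}$.*

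## 5 History-Deterministic Automata Have Small Layers

If we had a small deterministic automaton for $L(\mathcal A)$, its simulation game with $\mathcal A$ would be exclusive, and Theorem 6 would apply. Such an automaton need not exist [KS15]. Instead we use a sequence $T_0,T_1,\dots$ of *layers*, defined in Section 5.1.

**Theorem 10.** *Let $\mathcal A$ be an HD automaton with $n$ states and priorities in $[1,d]$. The layers $T_0,\dots,T_d$ of $L(\mathcal A)$ have at most $n$ states each, and $T_{d+1}$ is empty. They can be computed in polynomial time with an oracle for parity games with $O(d)$ priorities.*

### 5.1 Layers

A *system* is a finite, deterministic, possibly incomplete graph with transitions labelled by $\Sigma$. We write $t\cdot u$ for the state reached from $t$ on the word $u$, and $\mathrm{Fut}(t)$ for the set of finite words readable from $t$.

A labelled graph is *over* a system $T$ if it comes with a map from its states to those of $T$ that sends transitions to transitions with the same letter. A state *lies over* its image, and a path *projects* to its image. A path of $T$ *lifts* if it is such a projection.

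Fix an $\omega$-regular language $L$. The layer $T_0$ has the residuals $u^{-1}L$ as its states, transitions $R\xrightarrow{x}x^{-1}R$, and initial state $L$. Each later layer lies over the previous one, and hence over $T_0$.

An infinite path that starts over the residual $R$ is *positive* if its label belongs to $R$, and *negative* otherwise. This is unaffected by removing a finite prefix. An infinite path of $T_a$ is *deviant* if $a$ is even and the path is negative, or if $a$ is odd and the path is positive.

The next layer captures the deviant paths. Its components are Fischer covers [Fis75], as are the safe components of the minimal HD co-Büchi automata of [AK22].

**Lemma 11.** *Given $T=T_a$, there is a system $U=T_{a+1}$ over $T$ that is a disjoint union of strongly connected components and has the following properties.*

- **(L1)** *Every deviant path of $T$ has a suffix that lifts to $U$.*
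- **(L2)** *Each $z\in U$ has a nonempty loop $g_z$ such that every path of $U$ that traverses $g_z$ infinitely often projects to a deviant path.*
- **(L3)** *If $z\ne z'$ lie over the same state and $\mathrm{Fut}(z)\subseteq\mathrm{Fut}(z')$, then they belong to the same component and the inclusion is strict.*
- **(L4)** *Each $z\in U$ has a nonempty loop $r_z$ such that every path of $U$ with the same projection as $r_z$ ends in $z$.*

*Proof.* Take a deterministic parity automaton for $L$. Form its product with $T$, restricted to pairs of states that have the same residual. Every path of $T$ lifts to this product, and an infinite lift is accepting exactly when the path is positive.

Call a nonempty, strongly connected set $C$ of product transitions *deviant* if its least priority has the opposite parity to $a$. Let $\Pi(C)$ be the set of projections of its finite paths. Choose deviant sets $C_1,\dots,C_k$ such that the sets $\Pi(C_i)$ are the distinct inclusion-maximal ones.

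Obtain $U_i$ from $C_i$ by merging states that lie over the same state of $T$ and have the same future in $C_i$. A path of $U_i$ lifts to $C_i$ from every member of the class in which it starts. Let $U$ be the disjoint union of the $U_i$.

(L1) A lift of a deviant path eventually stays in a deviant set $C$, and $\Pi(C)\subseteq\Pi(C_i)$ for some $i$. So all finite prefixes of some suffix lift to $U_i$. One starting state works for infinitely many of these prefixes, and therefore for the whole suffix.

(L2) Let $z\in U_i$ be the class $\{p_1,\dots,p_l\}$. Choose loops $g_1,\dots,g_l$ at $z$ in turn, so that the lift of $g_j$ from $p_j\cdot g_1\cdots g_{j-1}$ uses a transition of least priority in $C_i$. Every lift of $g_z=g_1\cdots g_l$ to $C_i$ then uses such a transition.

(L3) Let $z\in U_i$ and $z'\in U_j$. Every finite path of $U_i$ is a suffix of a path from $z$, so $\Pi(C_i)\subseteq\Pi(C_j)$ and hence $i=j$. The inclusion is strict because of the merging.

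(L4) Choose a finite path of $U_i$ that minimises the size of the set $S$ of end states of paths of $U$ with the same projection. Let $y\in S\cap U_i$ and $y'\in S$. Then $\mathrm{Fut}(y)\subseteq\mathrm{Fut}(y')$, since otherwise we could extend the path ending in $y$ and make $S$ smaller. By (L3) we get $y'\in U_i$. The reverse inclusion then holds as well, so $y=y'$. Thus $|S|=1$, and we extend the path at both ends to a nonempty loop at $z$. ∎

We fix one such choice at each step. We also use $g_z$ and $r_z$ for the labels of these loops.

### 5.2 The size of the layers

Let $X$ be a possibly incomplete parity automaton over a layer $T$, without an initial state. A *resolver* from a state $q$ of $X$ is a strategy that receives, letter by letter, any path of $T$ from the image of $q$. It builds a run from $q$ on these letters, and this run is accepting whenever the path is positive. The continuation of a resolver after a finite word is again a resolver.

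We say that $X$ *realises* $T$ if:

- every state of $T$ has a state of $X$ over it;
- every accepting run of $X$ projects to a positive path; and
- every state of $X$ has a resolver.

**Lemma 12.** *Let $\mathcal A$ be HD, with $n$ states and priorities in $[1,d]$. Every layer $T_a$ of $L(\mathcal A)$ is realised by an automaton with at most $n$ states and priorities in $[a,d]$.*

This gives the size bounds in Theorem 10. For $a=d+1$ the automaton has no transitions, so $T_{d+1}$ is empty.

The proof is by induction on $a$. The odd step follows disjointness arguments in [CCFL24]. The even step adapts transition-removal and priority-lowering ideas from [KS15, AJP24, LP25].

*Proof.* For $a=0$, keep the states and transitions of $\mathcal A$ that are used by a winning strategy in the letter game. If this strategy reaches $q$ on $u$, then the language of $q$ is $u^{-1}L(\mathcal A)$. Mapping each state to its language therefore realises $T_0$.

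Now let $X$ realise $T=T_a$ within the stated bounds, and put $U=T_{a+1}$. Write $U\times X$ for the synchronised product on pairs that lie over the same state of $T$, with the priorities of $X$. Its accepting runs project to positive paths. We will find a part $Y$ of this product that realises $U$, avoids priority $a$, and contains at most one pair $(z,q)$ for each $q$.

**The case of odd $a$.** For each component $U_i$, take a state $z\in U_i$ and a finite-memory resolver from a state $q$ with $(z,q)\in U\times X$. Run the resolver on all paths of $U_i$ from $z$. Take a bottom strongly connected component of the resulting finite graph, and forget the memory.

This gives a strongly connected part $Y_i$ of $U_i\times X$ that realises $U_i$. Some path in the bottom component takes every transition infinitely often and traverses $g_z$ infinitely often. By (L2) it is positive, so the least priority of $Y_i$ is even. In particular $Y_i$ avoids priority $a$. Let $Y$ be the union of the $Y_i$.

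Suppose $(z,q)\in Y_i$ and $(z',q)\in Y_j$, and let $u\in\mathrm{Fut}(z')$. Take a closed walk $\gamma$ at $(z,q)$ that starts by reading $r_z$ and uses all transitions of $Y_i$. Take a closed walk $\gamma'$ at $(z',q)$ that starts by reading $u$ and uses all transitions of $Y_j$.

Viewed in $X$, the run $(\gamma\gamma')^\omega$ is accepting. Its projection to $T$ is therefore positive, and so deviant. By (L1), a suffix of it lifts to $U$. By (L4), this lift is in $z$ after every complete copy of $\gamma$, and it then reads $u$. Hence $\mathrm{Fut}(z')\subseteq\mathrm{Fut}(z)$. By symmetry and (L3), we get $z=z'$.

**The case of even $a$.** Among all automata that realise $T$ within the stated bounds, choose $X$ to minimise the sum of $(\text{priority}+1)$ over all transitions. Call a transition of priority $a$ a *reset*. Every run with infinitely many resets is accepting.

We begin with an observation. Let $\mathcal R$ be a class of resolvers that is closed under continuation after reset-free runs. Let $S$ be the set of states that have a resolver in $\mathcal R$.

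> $(*)$ Every non-reset transition from a state of $S$ is a possible first move of some resolver in $\mathcal R$. In particular, it ends in $S$.

To see this, delete all transitions that violate $(*)$. We describe resolvers for the automaton that remains. At the start and after each reset, Eve picks a fresh resolver of $X$, and she picks it from $\mathcal R$ if she is in $S$. If she enters $S$ while following a resolver picked outside $S$, she switches to one in $\mathcal R$. She never uses a deleted transition. Either she takes infinitely many resets, or she eventually follows a single resolver. So the remaining automaton realises $T$, and by minimality nothing was deleted.

For $K\subseteq\Sigma^*$, call a resolver *$K$-alert* if its run on every word outside $K$ contains a reset. For $t\in T$, put
$$Z(t)=\{\text{empty word}\}\cup\bigcup_{z\in U\text{ over }t}\mathrm{Fut}(z).$$
A resolver from a state over $t$ is *alert* if it is $Z(t)$-alert.

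*Claim: every state of $X$ has an alert resolver.*

Let $S$ be the set of states that have one. Since $u^{-1}Z(t)\subseteq Z(t\cdot u)$, observation $(*)$ applies to alert resolvers. So only resets leave $S$.

It follows that turning all transitions that enter $S$ into resets changes the acceptance of no run, because a run that enters $S$ infinitely often also leaves it infinitely often. By minimality, only resets enter $S$.

Next let $S'$ be the set of states that have a resolver which never takes priority $a+1$ before its first reset. By $(*)$, the non-reset transitions from $S'$ stay in $S'$ and have priority at least $a+2$.

Lowering all these priorities by 2 changes the acceptance of no run. Indeed, a run with finitely many of the original resets eventually stays inside $S'$ or eventually stays outside it. By minimality, there are no such transitions. So every transition from $S'$ is a reset, and $S'\subseteq S$.

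Suppose now that some state lies outside $S$, and run a resolver from it. As long as no reset occurs, the current state is outside $S$, and therefore outside $S'$. So we can alternate the following two steps forever, without meeting a reset.

- The current continuation is not alert. We feed it a word outside $Z(t)$ on which it takes no reset, where $t$ is the current state of $T$.
- The current state is outside $S'$. We feed the continuation a word on which it takes priority $a+1$ and no reset.

The resulting run is rejecting. The path of $T$ has infinitely many disjoint factors that do not lift to $U$. By (L1) it is not deviant, so it is positive. This contradicts the definition of a resolver, and the claim follows.

Let $Y$ be the restriction of $U\times X$ to the pairs $(z,q)$ such that:

- (i) no run from $q$ on a word of $\mathrm{Fut}(z)$ contains a reset; and
- (ii) $q$ has a $\mathrm{Fut}(z)$-alert resolver.

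By (i), $Y$ avoids priority $a$. On paths from $z$, the resolver in (ii) stays in $Y$, since both conditions pass to its successive pairs.

If $(z,q)$ and $(z',q)$ are both in $Y$, then (i) for $z$ and (ii) for $z'$ give $\mathrm{Fut}(z)\subseteq\mathrm{Fut}(z')$. By symmetry and (L3), we get $z=z'$.

It remains to find one pair of $Y$ over each component $U_i$, since its resolver then reaches every state of $U_i$. Some pair $(z,q)$ with $z\in U_i$ satisfies (i). Otherwise we could build a run in $U_i\times X$ that alternately takes a reset and traverses a fixed loop from (L2). This would be an accepting run over a negative path.

Let $t$ be the image of $z$. Run an alert resolver from $q$ on $r_z$. By (i) it takes no reset, and it reaches a pair $(z,q')$ that also satisfies (i). By (L4) we have $r_z^{-1}Z(t)=\mathrm{Fut}(z)$, so the continuation witnesses (ii). ∎

### 5.3 Computing the layers

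Lemma 12 does not tell us how to find the minimal automata used in its proof. We will instead learn the layers by playing games. Throughout this subsection, $\mathcal A$ is HD and $L=L(\mathcal A)$.

**The first layer.** Containment of a nondeterministic parity automaton in $\mathcal A$ reduces in polynomial time to a parity game with $O(d)$ priorities [Pra24, Section 5]. We have $u^{-1}L\subseteq v^{-1}L$ exactly when $v\,(u^{-1}L)\subseteq L$, and the left-hand side of the latter has a small nondeterministic automaton. So we can compare residuals. There are at most $n$ of them, and breadth-first search yields $T_0$ together with an access word for each state.

**Tests.** Suppose $T=T_a$ is known and $U=T_{a+1}$ is not. Fix $t\in T$. A *test* is a finite list of conditions on a state $z\in U$ over $t$. Each condition has one of the forms
$$K\subseteq\mathrm{Fut}(z)\qquad\text{or}\qquad K\cap\mathrm{Fut}(z)\ne\emptyset,$$
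where $K$ is given by a DFA. A test is *satisfiable* if some $z$ over $t$ meets all its conditions. We always include the trivial condition that the empty word belongs to $\mathrm{Fut}(z)$.

We need one more notion. While a path of $T$ is being built, a *live lift* is a lift to $U$ of one of its suffixes. A live lift *dies* when it cannot follow the path any further. Only finitely many lifts start before any given time. So if, infinitely often, either there is no live lift or an oldest one dies, then no suffix of the infinite path lifts.

**Lemma 13.** *Satisfiability of a test reduces in polynomial time to a parity game with $O(d)$ priorities.*

*Proof.* Two players, Keeper and Spoiler, build a path of $T$ from $t$, one letter at a time. A round has two phases.

1. Keeper spells a nonempty word that leads from the current state to $t$.
2. Spoiler chooses a condition, and a word of its language $K$ is spelled. Spoiler spells it if the condition has the first form, and Keeper spells it otherwise.

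A player who never finishes a word loses. In particular, Keeper loses if the word in phase 2 is not readable in $T$, since he then cannot complete the next phase. If there are infinitely many rounds, Keeper wins exactly when the path is deviant.

Suppose $z$ meets all the conditions. Keeper maintains a lift in the component of $z$. In phase 1 he returns to $z$ and traverses $g_z$. In phase 2, Spoiler's words belong to $\mathrm{Fut}(z)$, and Keeper can choose his own words there as well. He wins by (L2).

Suppose the test is unsatisfiable. In phase 2, Spoiler looks at an oldest live lift, which is currently in some $z$ over $t$. He chooses a condition that $z$ fails, and so obtains a word outside $\mathrm{Fut}(z)$. If there is no live lift, he chooses the trivial condition. No suffix of the path lifts, so he wins by (L1).

To obtain a parity game, let Eve be the player who wants a positive path. Prefix the play with an access word for the residual under $t$, and require Eve also to build a run of $\mathcal A$ on the letters as they appear. Store the least priority of this run during the current round, and emit it when the round ends. Every other move has priority $2d+1$ if Eve is responsible for the current word, and $2d+2$ otherwise.

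This game has polynomial size. If Eve wins it, she wins the original game, because an accepting run certifies that the path is positive. If she wins the original game, she wins this one by adding her winning strategy from the letter game. ∎

**Learning a component.** We use Angluin's algorithm [Ang87], which asks membership and equivalence queries. Suppose the answers are correct for a language whose minimal DFA has at most $n+1$ states, and that counterexamples have length at most $\ell$. Then all its hypotheses have at most $n+1$ states, and it finds that DFA in time polynomial in $n$, $\ell$ and $|\Sigma|$.

**Lemma 14.** *Given a satisfiable test, we can compute the minimal DFA of $\mathrm{Fut}(z)$ for some $z$ that meets it. This takes polynomial time and polynomially many satisfiability queries.*

*Proof.* We answer Angluin's queries while adding conditions to the test $\Theta$. We maintain that $\Theta$ is satisfiable, and that all answers given so far are correct for *every* $z$ that meets $\Theta$.

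For a membership query $u$, try adding $\{u\}\subseteq\mathrm{Fut}(z)$. If the test stays satisfiable, keep this condition and answer yes. Otherwise answer no.

For an equivalence query, let $H$ be the language of the hypothesis, and put $\ell=(n+1)^2$. By Lemma 12, each of $H\setminus\mathrm{Fut}(z)$ and $\mathrm{Fut}(z)\setminus H$ is either empty or contains a word of length at most $\ell$. Order these words by length and then lexicographically. Initial segments of this order have small DFAs, and binary search in it takes polynomially many steps. There are two cases.

- *Adding $H\subseteq\mathrm{Fut}(z)$ makes $\Theta$ unsatisfiable.* Let $H_{<u}$ be the set of words of $H$ that precede $u$. By binary search, find $u\in H$ such that adding $H_{<u}\subseteq\mathrm{Fut}(z)$ preserves satisfiability, but adding $H_{<u}\cup\{u\}\subseteq\mathrm{Fut}(z)$ does not. Add the former condition, and return $u$ as a counterexample.
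- *Adding $H\subseteq\mathrm{Fut}(z)$ preserves satisfiability.* Add it. If the further condition $(\Sigma^*\setminus H)\cap\mathrm{Fut}(z)\ne\emptyset$ would make the test unsatisfiable, answer yes. Otherwise, binary search with conditions of the second form finds a word $u\notin H$ such that adding $\{u\}\subseteq\mathrm{Fut}(z)$ preserves satisfiability. Add this condition, and return $u$.

Each case preserves the invariant. At every moment, the dialogue is therefore a valid one for some language $\mathrm{Fut}(z)$, so Angluin's bound applies. Each query adds at most two conditions, and these have polynomial size. ∎

*Proof of Theorem 10.* It remains to compute $U$ from $T$. Suppose some components of $U$ have been found. For each $t\in T$, form the test with the conditions
$$(\Sigma^*\setminus\mathrm{Fut}(z'))\cap\mathrm{Fut}(z)\ne\emptyset\qquad\text{for all known states }z'\text{ over }t.$$
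By (L3), a state over $t$ meets this test exactly when its component has not yet been found. If none of these tests is satisfiable, we are done.

Otherwise, Lemma 14 gives the minimal DFA of $\mathrm{Fut}(z)$ for a new state $z$ over some $t$. Remove its rejecting sink, and take the reachable part of its product with $T$ started at $t$. By (L3), a state of $U$ is determined by its future and its image in $T$. So this product is a copy of the component of $z$. There are at most $n$ components. ∎

## 6 The Base $\varphi$ is Sufficient

We now prove Theorem 1(1). The computation in Section 5 is guaranteed to be correct only when $\mathcal A$ is HD, so we must be able to work with an arbitrary output.

### 6.1 Sound stacks

A *stack* is a sequence of systems $T_0,\dots,T_d$, each over the previous one, where $T_0$ is complete and has an initial state. We take $T_{d+1}$ to be empty.

A *thread* of a word $w$ at level $a$ is an infinite path of $T_a$ that projects to a suffix of the run of $T_0$ on $w$. It is *terminal* if none of its suffixes lifts to $T_{a+1}$. A stack is *sound* if no word of $L(\mathcal A)$ has a terminal thread at an odd level.

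Suppose the stack consists of the layers of $L(\mathcal A)$, as in Theorem 10. By (L1), a terminal thread is not deviant. Hence:

> $(\dagger)$ A terminal thread of $w$ has even level if and only if $w\in L(\mathcal A)$.

In particular, this stack is sound.

**Lemma 15.** *Soundness of a stack can be checked in polynomial time.*

*Proof.* For odd $a$ and even $c$, consider the synchronised product of $T_a$ with the transitions of $\mathcal A$ of priority at least $c$. Keep only the pairs whose image in $T_0\times\mathcal A$ is reachable from the initial pair.

Call a strongly connected component $S$ of this graph *bad* if both of the following hold:

- it contains a transition of priority $c$;
- for every $(t,q)\in S$ and every $z\in T_{a+1}$ over $t$, some path in $S$ from $(t,q)$ has its label outside $\mathrm{Fut}(z)$.

Badness is checked by reachability. We show that the stack is unsound exactly when some component is bad.

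In a bad component, build a path that alternately takes a transition of priority $c$ and kills an oldest live lift, if there is one. Together with a prefix leading to it, this gives an accepted word with a terminal thread at level $a$.

Conversely, take an accepting run and a terminal thread at an odd level $a$ on the same word. Let $c$ be the least priority that the run sees infinitely often. The pair formed by the thread and the run eventually stays in a component $S$ that contains priority $c$. Suppose the second condition failed for some $(t,q)$ and $z$. Follow a path in $S$ from $(t,q)$ to a point on this tail, and then follow the tail. The whole path would lift from $z$, so the thread would not be terminal. ∎

### 6.2 The game of a stack

The *ancestors* of a state in $T_a$ are the state itself and its images in $T_{a-1},\dots,T_0$. A *leaf* is a state of the stack over which no state lies. We write $b_a$ for the ancestor of a leaf $b$ at level $a$.

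The game $G$ starts at the random vertex formed by the initial states of $T_0$ and $\mathcal A$. A round proceeds as follows.

1. At a random vertex $(t,q)$, a leaf $b$ with ancestor $t$ is chosen uniformly.
2. Adam chooses a letter $x$. The *level* of the round is the largest $a$ for which $b_a\cdot x$ is defined.
3. Eve chooses a transition $q\xrightarrow{x:c}q'$, and the play moves to the random vertex $(b_a\cdot x,\,q')$. This edge has priorities $\alpha=a+1$ and $\beta=c$.

All other edges have both priorities equal to $2m$, where $m=\lceil(d+1)/2\rceil$. Thus Eve wins if her run is accepting, or if the least level occurring infinitely often is odd. The next lemma is a form of the probabilistic property of layered automata in [CLW26].

**Lemma 16.** *Under any strategies, the following holds almost surely: if $a$ is the least level occurring infinitely often, then the word played has a terminal thread at level $a$.*

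*Proof.* Once all rounds have level at least $a$, the level-$a$ ancestors of the successive leaves form a thread. If this thread is not terminal, then from some such round $k$ onwards it lifts from a state $z\in T_{a+1}$.

Fix $a$, $k$ and $z$. Consider any later round of level $a$ in which this lift is still alive. The following random move picks a leaf that has the lift's current state as an ancestor with probability at least $1/\Lambda$, where $\Lambda$ is the number of leaves. Once this happens, all rounds have level greater than $a$ for as long as the lift lives.

So the probability that the lift lives forever while level $a$ occurs infinitely often is zero. There are only countably many triples $(a,k,z)$. ∎

**Lemma 17.** *Let $G$ be the game of a sound stack.*

1. *The game $G$ is exclusive.*
2. *If Eve wins $G$ almost surely, then $\mathcal A$ is HD.*
3. *If $\mathcal A$ is HD and the stack consists of the layers of $L(\mathcal A)$, then Eve wins $G$ almost surely.*

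*Proof.* (1) Suppose an end component satisfies both $\alpha$ and $\beta$. By (E2), the players can ensure with positive probability that Eve's run is accepting and that the least level occurring infinitely often is odd. By Lemma 16, some accepted word then has a terminal thread at an odd level. This contradicts soundness.

(2) If $\mathcal A$ is not HD, Adam has a winning strategy in the letter game. He uses it in $G$, ignoring the leaves. The word is then always in $L(\mathcal A)$, and Eve's run is always rejecting. By Lemma 16 and soundness, the least level occurring infinitely often is almost surely even. So Eve loses almost surely.

(3) Eve uses her winning strategy from the letter game. By Lemma 16 and $(\dagger)$, almost surely either the least level occurring infinitely often is odd, or the word is in $L(\mathcal A)$. In the latter case her run is accepting. ∎

### 6.3 The algorithm

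*Proof of Theorem 1(1).* Given $\mathcal A$, we proceed in three steps.

1. Run the procedure of Theorem 10, answering its oracle calls with Lemma 3. Reject if it exceeds its polynomial bound on steps or its $O(d)$ bound on priorities, or if it does not return a stack.
2. Reject if the stack is not sound, using Lemma 15.
3. Build $G$, and accept if and only if Eve wins it almost surely, using Theorem 6 and Lemma 17(1).

If the algorithm accepts, then $\mathcal A$ is HD by Lemma 17(2). If $\mathcal A$ is HD, then step 1 returns its layers, step 2 passes by $(\dagger)$, and step 3 accepts by Lemma 17(3).

Step 1 takes time $(1+\delta)^{O(d)}|\mathcal A|^{O(\log(1/\delta))}$, and step 2 takes polynomial time. The game $G$ has polynomial size, and $2m\le d+2$. So step 3 takes time
$$\varphi^d(1+\delta)^{O(d)}|\mathcal A|^{O(\log(1/\delta))}.$$
Choosing $\delta$ to be a sufficiently small constant multiple of $\varepsilon$ gives the theorem. ∎

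## 7 Discussion

Under SETH, the optimal base is $\varphi$ for history-determinism and 2 for simulation. The difference comes from exclusivity. An accepting run always reads a word of the language, and this constraint confines the hard instances to a zigzag instead of a square. Patterns on the zigzag give the lower bound, and alternating subsequences give the matching upper bound.

Our proof does not use the 2-token theorem. It also yields polynomial certificates for history-determinism, namely a sound stack and a positional strategy. Membership in NP is due to [LPS26], however, and we claim no novelty for this consequence. Lemma 12 is related to the conjecture in [CLW26] that canonical layered automata are minimal among all HD alternating parity automata. It bounds each layer separately and concerns nondeterministic automata only, so it does not settle that conjecture.

Recent preprints give polynomial-time algorithms for parity games; see [Com26]. None of our results depends on them, but any such algorithm makes the computation in Theorem 10 polynomial. It would not by itself remove the $\varepsilon$ from Theorem 1, because the labelled game has about $\varphi^d$ vertices and has to be solved in time almost linear in that number. We leave open whether time $\varphi^d|\mathcal A|^{O(1)}$ can be achieved, and which base is optimal for alternating parity automata.
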